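\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Grow-up with a localized reaction]{A short proof of the grow-up classification for a quasilinear heat equation with a localized reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira and de Pablo classified the nonnegative solutions of
$$
u_t=\Delta u^m+a(x)u^p,\qquad a=\mathbf{1}_{B_L},
$$
as bounded or unbounded, for $p$ up to the global existence exponent. We prove their theorem, in every dimension, using only comparison with explicit functions. All the cases of grow-up, as well as blow-up for $p=m>1$ beyond the critical length, come from a single subsolution whose profile satisfies a linear inequality.

Keywords: quasilinear diffusion, localized reaction, grow-up, comparison principle.
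\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t=\Delta u^m+a(x)u^p,\qquad & x\in\mathbb R^N,\ t>0,\\
u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
where $m,p>0$, $N\ge1$ and $a$ is the indicator function of $B_L=\{|x|<L\}$. The datum $u_0\not\equiv0$ is nonnegative, continuous, bounded and integrable. For $p<1$ it is taken positive on $\overline{B_L}$, as in \cite{FP}. The solution is a continuous weak solution, defined up to a maximal time $T$ and bounded on $\mathbb R^N\times[0,t]$ for $t<T$. If $T<\infty$ it becomes unbounded and is said to \emph{blow up}. If $T=\infty$ it is \emph{global}, and it \emph{grows up} when $\|u(\cdot,t)\|_\infty\to\infty$ as $t\to\infty$.

The study of blow-up for $a\equiv1$ goes back to Fujita \cite{Fujita}; see \cite{SGKM} for nonlinear diffusion. Localized reactions are treated in \cite{BZZ,FPV,Liang,Pinsky} and in \cite{FP}. The exponent above which blow-up occurs for some data is then
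$$
p_0=\max\Big\{1,\frac{m+1}2\Big\}\quad\text{if }N=1,\qquad\quad p_0=\max\{1,m\}\quad\text{if }N\ge2.
$$
For us these formulas are only a definition. Notice that $m<p\le p_0$ forces $m<p\le1$.

Ferreira and de Pablo \cite{FP} described the range $p\le p_0$ and discovered that the size of the ball matters when $p=m$. For $N\ge3$ their critical length $L^*$ is the first positive root of
\begin{equation}\label{Lstar}
\nu J_\nu(r)+rJ_\nu'(r)=0,\qquad \nu=\frac{N-2}2,
\end{equation}
where $J_\nu$ is the Bessel function of the first kind. For $N\le2$ we put $L^*=0$. The next two statements are Theorems 1.2 and 1.3 of \cite{FP}. The first one decides global existence at the endpoint of the range.

\begin{teo}\label{teo-global}
Let $p=p_0$. If $p_0=1$, no solution of \eqref{P} blows up. If $p_0=m>1$, the solution is global when $N\ge3$ and $L\le L^*$, and it blows up otherwise.
\end{teo}

The second one is the classification itself. Its one-dimensional part comes from \cite{FP1}.

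\begin{teo}\label{teo-main}
Suppose that $p\le p_0$ and that the solution $u$ of \eqref{P} is global.
\begin{itemize}
\item For $N=1$, $u$ grows up.
\item For $N=2$, $u$ grows up if $p\le m$, and also if $p>m$ and $u_0$ is large.
\item For $N\ge3$ there are three cases.
\begin{itemize}
\item When $p<m$, $u$ is bounded.
\item When $p=m$, $u$ grows up if $L>L^*$. It is bounded if $L<L^*$, and also if $L=L^*$ and
\begin{equation}\label{decay}
\limsup_{|x|\to\infty}|x|^{\frac{N-2}m}u_0(x)<\infty.
\end{equation}
\item When $p>m$, $u$ is bounded if $u_0$ is small and grows up if $u_0$ is large.
\end{itemize}
\end{itemize}
\end{teo}

Here \emph{small} refers to $\|u_0\|_\infty$. \emph{Large} means that $u_0\ge s$ on some ball $B_R(x_0)\subset B_L$, with $s$ depending only on $N,m,p$ and $R$.

The proof in \cite{FP} starts by classifying the radial stationary solutions, in $\mathbb R^N$ and in balls. This rests on the theory of the Lane--Emden equation and brings in the Sobolev exponent $p_S=m\frac{N+2}{N-2}$. Unboundedness for $p\le m$ is then deduced from a Lyapunov functional and convergence to equilibrium in auxiliary Dirichlet problems, and blow-up from the concavity method of \cite{LS}. The range $p>m$ needs another argument, with an extra step for $p\ge p_S$. For $N=1$ the result is derived in \cite{FP1} from the Fujita-type blow-up theorems of \cite{BZZ,FPV}.

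None of these tools is used below. For every $\kappa>(L^*/L)^2$ we write down a function $0\le\varphi\le1$ on a large ball, vanishing on its boundary, such that
$$
\Delta\varphi+\kappa a\varphi\ge\delta>0.
$$
If $\psi'=\delta\psi^m$, then $z=\psi(t)\varphi(x)^{1/m}$ is a growing subsolution of \eqref{P} for as long as $z^{p-m}\ge\kappa$ in $B_L$. Every assertion of grow-up or blow-up in the two theorems is obtained by choosing $\kappa$ and the initial height of $z$. The upper bounds come from the same function that is used to build $\varphi$. They include global existence at $L=L^*$ without \eqref{decay}, a condition that the argument in \cite{FP} assumes.

Explicit profiles also give the following grow-up rates, where $f\sim g$ means that $f/g$ lies between two positive constants for large $t$. They appear in \cite[Theorems 1.5, 1.6 and 1.8]{FP}, part (ii) under the additional restriction $p<p_S$.

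\begin{teo}\label{teo-rates}
{\rm(i)} If $p=m<1$ and $L>L^*$, then $u\sim t^{1/(1-m)}$ on compact subsets of $\mathbb R^N$.

{\rm(ii)} Let $m<p\le1$ and suppose that $u\to\infty$ uniformly in $B_L$. On compact subsets of $B_L$ we have $u\sim t^{1/(1-p)}$ if $p<1$, and $u\sim e^t$ if $p=1$.
\end{teo}

Several ingredients are borrowed. The matched Bessel profile at the critical length and the use of stationary upper bounds are taken from \cite{FP}; explicit stationary supersolutions are used for decaying weights in \cite{ILS}. Subsolutions in separated variables are classical \cite{SGKM} and appear in \cite{FP,FP1}, with profiles that solve nonlinear equations. Replacing $u^p$ by a multiple of another power on a bounded range of values is a step in \cite{FP1}. For $N=1$ we let a Barenblatt solution spread until it covers a subsolution, which is the usual approach to Fujita-type results \cite{SGKM,FPV}. The point of this note is that one explicit solution of a strict linear inequality is enough for all the unbounded cases.

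Section~\ref{sect-special} constructs the comparison functions. Theorems~\ref{teo-global} and~\ref{teo-main} are proved in Section~\ref{sect-bdd}, and Theorem~\ref{teo-rates} in Section~\ref{sect-rate}.

\section{Special sub- and supersolutions}\label{sect-special}

Sub- and supersolutions in $\Omega\times(t_0,t_1)$ are understood in the weak sense, and are nonnegative, bounded and continuous up to the boundary. The domain $\Omega$ will be a ball, an annulus, a half-line or $\mathbb R^N$. As in \cite{FP}, we rely on the standard comparison principle; see \cite{ACP,Otto,V}, and \cite{HP} for fast diffusion in the whole space.

\smallskip
\noindent\emph{Let $v$ be a subsolution and $w$ a supersolution of $u_t=\Delta u^m+a(x)f(u)$, with $f$ locally Lipschitz on $[0,\infty)$. If $v\le w$ on the parabolic boundary, then $v\le w$.}
\smallskip

It also applies to $f(\sigma)=\sigma^p$ with $p<1$, provided that $v\ge c>0$ or $w\ge c>0$ for $x\in B_L$. Indeed, $f$ may be replaced by $\min\{\sigma^p,c^{p-1}\sigma\}$ in the first case and by $\max\{\sigma,c\}^p$ in the second. This proviso holds in every comparison below that involves the reaction.

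We identify radial functions with their profiles in $r=|x|$, and set
$$
\kappa_*=(L^*/L)^2.
$$

\subsection{A stationary profile}

We use a radial function $W\in C^{1,1}_{\rm loc}(\mathbb R^N)$ such that
\begin{equation}\label{W}
\begin{array}{ll}
-\Delta W=a, & \text{if }N\le2,\\[1mm]
-\Delta W=\kappa_*aW,\quad W>0,\quad W=cr^{2-N}\ \text{ for }r\ge L,\quad & \text{if }N\ge3.
\end{array}
\end{equation}
For $N\le2$ take $W'(r)=-\frac1Nr^{1-N}\min\{r,L\}^N$. For $N\ge3$ put $h(r)=r^\nu J_\nu(r)$, so that $r^{2-N}h(r)$ is the regular radial solution of $\Delta v+v=0$. By \eqref{Lstar}, $h$ increases on $[0,L^*]$ and $h'(L^*)=0$. Hence $v(r)=r^{2-N}h(\min\{r,L^*\})$ is positive, of class $C^1$, and harmonic for $r>L^*$. We take $W(r)=v(L^*r/L)$.

In both cases $-\Delta W$ vanishes outside $B_L$ and has a positive lower bound inside. Integrating over $B_r$ we get, for every $R>L$,
\begin{equation}\label{slope}
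W'(r)\le-c_Rr\quad\text{for }0\le r\le R,\qquad c_R>0.
\end{equation}
The following supremum is therefore approached as $r\to L$:
\begin{equation}\label{kappa}
\kappa(R):=\sup_{B_L}\frac{-\Delta W}{W-W(R)}=
\begin{cases}
\big(L(R-L)\big)^{-1}, & N=1,\\[1mm]
2\big(L^2\log(R/L)\big)^{-1}, & N=2,\\[1mm]
\kappa_*\big(1-(L/R)^{N-2}\big)^{-1}, & N\ge3.
\end{cases}
\end{equation}
In every dimension, $\kappa(R)$ decreases to $\kappa_*$ as $R\to\infty$.

\subsection{A subsolution in separated variables}

\begin{lema}\label{lem-phi}
Let $R>L$ and $\kappa>\kappa(R)$. There are $\delta>0$ and a radially decreasing $\varphi\in C^{1,1}(\overline{B_R})$, with $\varphi(0)=1$ and $\varphi(R)=0$, such that
$$
\Delta\varphi+\kappa a\varphi\ge\delta\quad\text{a.e. in }B_R.
$$
If $N=1$ and $R>2L$, we may also require $\varphi(L)\ge1/2$.
\end{lema}

\begin{proof}
Let $\Phi=W-W(R)-\theta(R^2-r^2)$ with $\theta>0$ small. By \eqref{slope}, $\Phi$ is strictly decreasing on $[0,R]$. By \eqref{kappa},
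$$
\Delta\Phi+\kappa a\Phi\ge2N\theta+a\Big[(\kappa-\kappa(R))\big(W(L)-W(R)\big)-\kappa\theta R^2\Big]\ge2N\theta.
$$
Take $\varphi=\Phi/\Phi(0)$. If $N=1$ and $R>2L$, then $\varphi(L)\to\frac{R-L}{R-L/2}>\frac23$ as $\theta\to0$.
\end{proof}

Let $\psi(t)\ge0$ be locally Lipschitz, with $0\le\psi'\le\delta\psi^m$. Since $\varphi\le1$, the function $z=\psi\varphi^{1/m}$ satisfies
\begin{equation}\label{z}
z_t\le\delta\psi^m\le\Delta z^m+\kappa az^m\quad\text{in }B_R,\qquad z=0\quad\text{on }\partial B_R.
\end{equation}
The same construction can be carried out with any two concentric balls in place of $B_L\subset B_R$.

\subsection{Lower bounds from the pure diffusion equation}

To put $z$ below $u$ at some time we need two familiar facts (compare \cite{HP,V}). We include the proofs.

\begin{lema}\label{lem-spread}
Let $u$ be a global solution of \eqref{P}.
\begin{enumerate}
\item[(i)] For every $R>0$ there is $t_0$ such that $u(\cdot,t_0)>0$ on $\overline{B_R}$.
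\item[(ii)] If $N=1$ and $m<1$, there is $c>0$ such that $u(\cdot,R^{m+1})\ge c/R$ on $B_R$ for all large $R$.
\end{enumerate}
\end{lema}

\begin{proof}
We only use that $u$ is a supersolution of $u_t=\Delta u^m$. Both claims are unaffected by a translation, so by continuity we may assume that $u\ge\varepsilon$ on $\overline{B_\rho}\times[0,\tau]$ for some $\varepsilon,\rho,\tau>0$.

(i) For $m=1$ this follows from the positivity of the heat kernel. For $m>1$, place below $u_0$ a small Barenblatt solution; its support eventually covers any ball. For $m<1$ and $R>\rho$, construct $z$ for the balls $B_\rho\subset B_{2R}$ with $\psi=((1-m)\delta t)^{1/(1-m)}$. By \eqref{z}, $z_t\le\Delta z^m$ in the annulus $\rho<r<2R$. Moreover, $z$ vanishes for $t=0$ and for $r=2R$, and $z\le\varepsilon$ up to some time $t_0\in(0,\tau]$. Thus $u\ge z>0$ in the annulus at time $t_0$.

(ii) The Barenblatt solutions are now
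$$
U(x,t)=\Big(\frac{t}{kx^2+bt^{2/(m+1)}}\Big)^{\frac1{1-m}},\qquad k=\frac{1-m}{2m(m+1)},\quad b>0.
$$
Reduce $\tau$ so that $\tau\le k\rho^2\varepsilon^{1-m}$, and then take $b$ so large that $U(\cdot,\tau)\le\varepsilon$. On the half-lines $|x|\ge\rho$ we have $U(\cdot,0)=0$ and $U\le\varepsilon$ for $t\le\tau$, so comparison gives $U\le u$ there for $t\le\tau$. Hence $U(\cdot,\tau)\le u(\cdot,\tau)$ on all of $\mathbb R$, and this order persists for $t\ge\tau$. Finally, $U(x,R^{m+1})\ge(k+b)^{-1/(1-m)}/R$ for $|x|\le R$.
\end{proof}

\section{Bounded and unbounded solutions}\label{sect-bdd}

All the cases of grow-up and blow-up follow from one criterion.

\begin{lema}\label{lem-growth}
Let $u$ be a supersolution of the equation in \eqref{P} for all $t>0$, and let $R,\kappa,\varphi,\delta$ be as in Lemma~\ref{lem-phi}. Let $0<s<M$. Suppose that $u(\cdot,t_0)\ge s$ in $B_R$ and that
\begin{equation}\label{cond}
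\sigma^{p-m}\ge\kappa\qquad\text{for }\ s\varphi(L)^{1/m}\le\sigma\le M.
\end{equation}
Then $u(\cdot,t)\ge M\varphi^{1/m}$ in $B_R$, and in particular $u(0,t)\ge M$, for all
$$
t\ge t_M:=t_0+\frac1\delta\int_s^M\frac{d\sigma}{\sigma^m}.
$$
\end{lema}

\begin{proof}
The solution of $\psi'=\delta\psi^m$, $\psi(t_0)=s$, reaches $M$ at time $t_M$. Set $\psi=M$ from then on, and let $z=\psi\varphi^{1/m}$. On $B_L$ we have $0<s\varphi(L)^{1/m}\le z\le M$, so $\kappa az^m\le az^p$ by \eqref{cond}. By \eqref{z}, $z$ is a subsolution in $B_R$ that vanishes on $\partial B_R$. Since $z(\cdot,t_0)\le s$, comparison gives $z\le u$.
\end{proof}

\begin{teo}\label{teo-up}
A global solution of \eqref{P} grows up in each of the following cases:
\begin{enumerate}
\item[(a)] $p=m$ and $L>L^*$;
\item[(b)] $p<m$ and $N\le2$;
\item[(c)] $m<p\le1$ and $u_0$ is large;
\item[(d)] $m<p\le1$ and $N=1$.
\end{enumerate}
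In case {\rm(a)} there are no global solutions if $m>1$.
\end{teo}

\begin{proof}
In each case we apply Lemma~\ref{lem-growth} with $M$ arbitrarily large.

(a) Since $\kappa_*<1$, we can take $\kappa=1$ and any large $R$. Lemma~\ref{lem-spread}(i) provides $t_0$ and $s$, and \eqref{cond} holds for every $M$. If $m>1$, the times $t_M$ stay bounded as $M\to\infty$, which is impossible for a global solution.

(b) Given $M$, take $\kappa=M^{p-m}$, so that \eqref{cond} holds for every $s<M$. Since $\kappa_*=0$, there is $R$ with $\kappa(R)<\kappa$. Lemma~\ref{lem-spread}(i) again provides $t_0$ and $s$.

(c) Let $B_R(x_0)\subset B_L$. Then $u$ is a supersolution of the equation with reaction confined to $B_{R/2}(x_0)$, so we may work with the balls $B_{R/2}(x_0)\subset B_R(x_0)$. Fix $\kappa$ and $\varphi$ for this pair. Since $p>m$, there is $s=s(N,m,p,R)$ such that \eqref{cond} holds for every $M$. If $u_0\ge s$ on $B_R(x_0)$, take $t_0=0$.

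(d) For large $R>2L$ take $\kappa=2/(LR)>\kappa(R)$. By Lemma~\ref{lem-spread}(ii) we can take $s=c/R$ and $t_0=R^{m+1}$. As $\varphi(L)\ge1/2$, condition \eqref{cond} holds for every $M$ as soon as
$$
\big(2^{-1/m}c/R\big)^{p-m}\ge\frac2{LR}.
$$
This is true for large $R$, because $p-m<1$.
\end{proof}

It remains to supply the upper bounds.

\begin{proof}[Proof of Theorem~\ref{teo-global}]
For every $p\le1$, the supersolution $(1+\|u_0\|_\infty)e^t$ shows that $u$ is global. Let now $p=m>1$. If $L>L^*$, which is always the case for $N=2$, then $u$ blows up by Theorem~\ref{teo-up}. If $N\ge3$ and $L\le L^*$, put
$$
w=\big((1+Ct)^mW+K\big)^{1/m},\qquad K=\|u_0\|_\infty^m.
$$
Since $\kappa_*\ge1$, \eqref{W} gives $\Delta w^m+aw^m\le aK$. On the other hand,
$$
w_t=CW\big(W+K(1+Ct)^{-m}\big)^{\frac1m-1}\ge CW(W+K)^{\frac1m-1}\ge aK
$$
if $C$ is large. Thus $w$ is a supersolution with $w(\cdot,0)\ge u_0$, and $u$ is global.
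\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-main}]
Theorem~\ref{teo-up} contains all the assertions of grow-up. For the assertions of boundedness we have $N\ge3$. By \eqref{W}, the bounded function $(AW+K)^{1/m}$, with $A>0$ and $K\ge0$, is a stationary supersolution whenever
\begin{equation}\label{super}
(AW+K)^{p/m}\le\kappa_*AW\quad\text{in }B_L.
\end{equation}
It lies above $u_0$ if $K=\|u_0\|_\infty^m$. On $B_L$ the function $W$ is between two positive constants, so \eqref{super} holds in the following cases:
\begin{itemize}
\item $p<m$, with $A$ large;
\item $p=m$ and $L<L^*$, with $A$ large, since then $\kappa_*>1$;
\item $p>m$ and $K$ small, with $A=K$.
\end{itemize}
Finally, let $p=m$ and $L=L^*$. Then \eqref{super} holds with $K=0$ and any $A$, while \eqref{decay} gives $u_0^m\le AW$ for $A$ large. In every case $u$ is bounded by comparison.
\end{proof}

\section{Grow-up rates}\label{sect-rate}

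\begin{proof}[Proof of Theorem~\ref{teo-rates}]
The upper bounds follow by comparison with the solution of $y'=y^p$, $y(0)=\|u_0\|_\infty$.

(i) In case (a) of Theorem~\ref{teo-up} the radius $R$ is as large as we wish, and $t_M\le t_0+CM^{1-m}$. The lower bound is then the conclusion of Lemma~\ref{lem-growth}.

(ii) We follow \cite{FP}, but replace the Lane--Emden profile used there by $\eta=(1-r^2/L^2)^2$. Its Laplacian is bounded in $B_L$ and positive near $\partial B_L$, so $\Delta\eta\ge-C\eta^{p/m}$ in $B_L$ for some $C>0$. Fix $s$ with $s^{p-m}>C$, and $t_0$ such that $u\ge s$ in $B_L$ for $t\ge t_0$. Let $\psi'=\psi^p-C\psi^m$, $\psi(t_0)=s$. Since $\psi'>0$, $\eta\le1$ and $p\le1$, the function $z=\psi\eta^{1/m}$ satisfies
$$
z_t\le(\psi^p-C\psi^m)\eta^{p/m}\le z^p+\Delta z^m\quad\text{in }B_L.
$$
It vanishes on $\partial B_L$, and therefore $u\ge z$ for $t\ge t_0$. If $p<1$, then $\psi'\ge(1-Cs^{m-p})\psi^p$, so $\psi\ge ct^{1/(1-p)}$ for large $t$. If $p=1$, then $\psi^{1-m}=C+(s^{1-m}-C)e^{(1-m)(t-t_0)}$, so $\psi\ge ce^t$.
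\end{proof}

\end{document}
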